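\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Approximate Equilibria in ROI-Constrained Auto-bidding Markets:\\ Hardness over the Whole Range and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a market of simultaneous second price auctions, an ROI-constrained auto-bidder scales its values by a multiplier between $1$ and a cap $A$. Li and Tang proved that finding an $(\eta,\delta)$-approximate equilibrium of such a market is PPAD-hard for some unspecified small constants, where $\eta$ relaxes the allocation rule and $\delta$ relaxes the ROI conditions. We show that the problem is PPAD-hard for \emph{all} $\eta,\delta<1$, with a constant cap or with no cap. We then determine where the hardness begins. For $\delta>0$ and $\eta\le 2\delta/(1+\delta)$, and in particular for $\eta\le\delta$, the problem is solvable in polynomial time if $A<(1+\delta)^3/(1-\delta)^2$, and it is PPAD-complete if $A>(1+\delta)^3/(1-\delta)^2$.
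\end{abstract}

\section{Introduction}

Most advertisers now delegate bidding to an agent run by the platform. The advertiser states a target return on investment (ROI), and the agent bids as aggressively as the target allows. Under second price rules, one agent's bid is another agent's payment, so the agents can only settle down together.

Li and Tang \cite{LT24} defined the resulting \emph{auto-bidding equilibrium} and proved that it exists. They also proved that it is PPAD-hard to approximate within some constant parameters. Their constants are small and unspecified, which leaves room for a platform to compute outcomes that miss the targets by, say, ten or fifty percent. In this paper we ask how much approximation is needed to make the problem tractable. We find that no amount is enough by itself, and that the answer changes sharply once the platform caps the multipliers.

\subsection{ROI-Constrained Auto-bidding Markets and Related Works}

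For the model of \cite{LT24}, later work has concentrated on exact and on optimal equilibria. Exact computation lies in FIXP \cite{FHHH24} and is FIXP-complete for every fixed cap above one \cite{HLY26,Shi26}. Anagnostides et al.\ \cite{AGPS26} improved the APX-hardness of welfare maximization in \cite{LT24} to the tight factor $2$, and asked whether approximate equilibria lie in PPAD. To our knowledge, the hardness of finding \emph{any} approximate equilibrium was known only for small constants, and no nontrivial approximation algorithm was known.

Two neighboring models are better understood. With budgets in place of ROI targets, hardness was proved for inverse-polynomial error by Chen, Kroer and Kumar \cite{CKK24}, for error below $1/3$ by Chen and Li \cite{CL25}, and for every error below $1$ by Liu \cite{Liu26}. In sponsored shopping, where each bidder places many items in one GSP ranking, Hansen, Li and Nie \cite{HLN26} proved PPAD-completeness for every error in $(0,1)$, with budgets or with ROI targets. Their ROI result uses an instance-dependent cap and relies on one bid pricing many slots of the ranking. These results do not cover our model and do not give a threshold in the cap.

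Like \cite{CL25,Liu26,HLN26}, we reduce from the Pure-Circuit problem of Deligkas et al.\ \cite{DFHM24}. The idea of letting an input bidder set the price paid by a gate bidder is taken from \cite{LT24}, and gadgets at separated value scales appear in \cite{AGPS26,HLN26}. Our algorithm iterates coupled lower and upper bounds, a standard device for mixed monotone systems. It is close in spirit to the algorithm of \cite{DFHM24} for two-action polymatrix games, which fixes the players whose choice is clear and puts the others in the middle. Smoothing the allocation and then rounding to exact ties was done for budgets in \cite{CKK24}. Our rounding uses a different argument, based on minimum-cost flow.

\subsection{Contributions}

In the notation of \cite{LT24}, recalled in Section~\ref{sec:model}, our results are as follows.
\begin{itemize}
\item For all $\eta,\delta\in[0,1)$, finding an $(\eta,\delta)$-approximate equilibrium is PPAD-hard. This holds for every cap above $\frac{(1+\delta)^3}{(1-\delta)^2(1-\eta)}$, and also without a cap. At $\delta=1$ the problem is trivial.
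\item If $A<\frac{(1+\delta)^3}{(1-\delta)^2}$, an approximate equilibrium can be found in polynomial time, even with $\eta=0$.
\item If $A>\frac{(1+\delta)^3}{(1-\delta)^2}$, $\delta>0$ and $\eta\le\frac{2\delta}{1+\delta}$, the problem is PPAD-complete.
\end{itemize}
For example, at $\eta=\delta=1/2$ the problem is easy for every cap below $13.5$ and hard for every cap above it.

\section{Markets and Equilibria}
\label{sec:model}

A market has $n$ bidders and $m$ divisible goods. Bidder $i$ has a rational value $v_{i,j}\ge0$ for good $j$, and every good has positive value to someone. Bidder $i$ chooses a multiplier $\alpha_i\in[1,A]$ and bids $\alpha_iv_{i,j}$ on good $j$. We allow $A=\infty$, in which case no bidder is ever at the cap. Let $h_j$ be the highest bid on good $j$, and let its price $p_j$ be the second highest bid (zero if there is none). Under an allocation $x\in[0,1]^{n\times m}$, bidder $i$ pays $P_i=\sum_jx_{i,j}p_j$ and acquires value $V_i=\sum_jx_{i,j}v_{i,j}$.

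It is convenient to give each relaxation its own parameter.

\begin{definition}
Let $K\ge1$ and $U\ge1\ge L>0$. Bidder $i$ is \emph{eligible} for good $j$ if $K\alpha_iv_{i,j}\ge h_j$. A pair $(\alpha,x)$ is a \textbf{$(K,U,L)$-equilibrium} if it satisfies
\begin{itemize}
\item eligibility: $x_{i,j}>0$ only if $i$ is eligible for $j$;
\item full allocation: $\sum_ix_{i,j}=1$ for all $j$;
\item ROI-feasibility: $P_i\le UV_i$ for all $i$;
\item maximal pacing: $P_i\ge LV_i$ for all $i$ with $\alpha_i<A$.
\end{itemize}
\end{definition}

An exact equilibrium has $K=U=L=1$, and one exists for every finite cap \cite[Theorem~1]{LT24}. The $(\eta,\delta)$-approximate equilibrium of \cite{LT24} is the case
\[
K=\frac1{1-\eta},\qquad U=1+\delta,\qquad L=1-\delta .
\]
The case $K=U=1$, $L=1-\gamma$ relaxes only maximal pacing, as in \cite{HLN26}. If $L=0$ were allowed, setting every multiplier to $1$ would give a solution. Unless stated otherwise, $K,U,L$ and a finite cap $A$ are fixed rational constants.

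\section{Computational Complexities}

Two quantities govern the problem. A highest bidder with multiplier at most $U$ never violates ROI-feasibility, so the range of multipliers that matters is $[U,A]$. Also, prices must move by a factor of more than $U/L$ to take a bidder from violating maximal pacing to violating ROI-feasibility. We call this factor a \emph{window}. The market turns out to be hard when two windows fit into the range, that is, when $A/U>(U/L)^2$.

\subsection{Complexity over the Whole Range of Parameters}

\begin{theorem}\label{thm:all}
For all $K\ge1$ and $U\ge1\ge L>0$, and for every cap $A>KU^3/L^2$ including $A=\infty$, it is PPAD-hard to find a $(K,U,L)$-equilibrium. This holds even if every bidder values at most five goods and every good is valued by at most three bidders.
\end{theorem}

The proof is in Appendix~\ref{app:all}. Table~\ref{tab:gate} shows the basic gate. If all inputs bid low, the gate bidder underspends and is forced up to the cap. If some input bids high, the gate bidder cannot afford its input good and has to bid low.

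\begin{table}[h]
\centering
\begin{tabular}{ccc}
\toprule
valuation & input good & private good\\
\midrule
each input bidder & $cs$ & \\
gate bidder & $s$ & $\epsilon^2s$\\
\bottomrule
\end{tabular}
\caption{A gate with scale $s$ and coefficient $c$.}
\label{tab:gate}
\end{table}

An input bidder may win the input good, which disturbs its own ROI. This is harmless when the gate has a much smaller scale than its inputs. But circuits have cycles, so the scale must also increase somewhere. There we let the small bidder be disturbed, and give it only one reader. If it wins part of the large good, then by eligibility the reader is bidding low, which is the outcome we wanted to force.

\subsection{The Threshold of Tractability}

\begin{theorem}\label{thm:threshold}
Let $L<U$ and let $A$ be finite.
\begin{enumerate}
\item[(a)] If $A<U^3/L^2$, a $(1,U,L)$-equilibrium can be found in polynomial time. It is a $(K,U,L)$-equilibrium for every $K\ge1$.
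\item[(b)] If $A>U^3/L^2$ and $K\le U/L$, finding a $(K,U,L)$-equilibrium is PPAD-complete.
\end{enumerate}
\end{theorem}

For the parameters of \cite{LT24}, the condition $K\le U/L$ reads $\eta\le2\delta/(1+\delta)$. If only maximal pacing is relaxed, the theorem says that for a cap $A>1$ the problem is hard for $\gamma<1-1/\sqrt A$ and easy for $\gamma>1-1/\sqrt A$. Membership in PPAD holds for every $K$ and every finite cap.

The hardness in (b) is proved in Appendix~\ref{app:twin}. Theorem~\ref{thm:all} loses a factor $K$ because a single gate bidder can only be forced down to about $KU$. To recover it, we make two bidders share a good that one of them must buy. This forces one of the two lower, although we cannot say which. Repeating the step a constant number of times brings the low level down to about $U$.

Part (a) and membership are proved in Appendix~\ref{app:alg}. The algorithm keeps an interval for every multiplier and shrinks these intervals for as long as it safely can. It then replaces each interval by its middle part, whose width is at most one window, and shrinks again. The lower endpoints form a solution of a smoothed market, and a flow computation restores the exact auction rule.

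\section{Conclusion}

Approximation alone does not make second price auto-bidding markets tractable, but approximation together with a cap does, and the trade-off between the two is explicit. Two cases of this trade-off remain open. We do not settle the boundary value $A=U^3/L^2$. For $K>U/L$, we show only that the problem is easy below $U^3/L^2$ and hard above $KU^3/L^2$.

\appendix

\section{Proof of Theorem~\ref{thm:all} (Hardness for All Parameters)}
\label{app:all}

An instance of Pure-Circuit consists of nodes and gates, with every node the output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$ subject to the following constraints.
\begin{itemize}
\item A NOR gate has one or two inputs (with one input it is a NOT gate). Its output is $0$ if some input is $1$, and is $1$ if all inputs are $0$.
\item A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
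\end{itemize}
Finding a solution is PPAD-complete, even if every node is the input of exactly one gate \cite[Corollary~2.3]{DFHM24}.

\subsection{Gates}

Let $A$ be finite until Appendix~\ref{app:nocap}. We choose rationals $U_1>U$ and $L_1\in(0,L)$ such that, with $W=U_1/L_1$, one of the following holds:
\[
\text{(I)}\quad A\ge KU_1W^2;\qquad\qquad \text{(II)}\quad A\ge U_1W^2\ \text{ and }\ K<W.
\]
Taking $U_1,L_1$ close to $U,L$ gives (I) under the hypothesis of Theorem~\ref{thm:all}, and (II) under that of Theorem~\ref{thm:threshold}(b). Put
\[
T=A/W,\qquad \Delta=\min\{U_1-U,\,L-L_1\},\qquad \epsilon=\Delta/(5A).
\]
In both cases $\max\{K,W\}\,U_1\le T<A$ and $\epsilon<1/5$.

A \emph{gate bidder} $i$ has a scale $s\le1$ and a coefficient $c$, and it \emph{reads} one or two other gate bidders. The coefficient is either \emph{standard}, $c=U_1/A$, or \emph{sensitive}, $c=U_1/T$. Both are less than $1$. The bidder comes with the two goods of Table~\ref{tab:gate}. Its \emph{input good} is worth $s$ to $i$ and $cs$ to each bidder that $i$ reads. Its \emph{private good} is worth $\epsilon^2s$ to $i$ and nothing to anyone else. The \emph{output goods} of $i$ are the input goods of the bidders that read $i$. A gate bidder that values no further good is \emph{plain}. The \emph{signal} of $i$ is
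\[
y_i=c\cdot\max\{\alpha_k: i\text{ reads }k\}.
\]
Thus the price of its input good lies between $\min\{\alpha_i,y_i\}s$ and $y_is$.

Every gate bidder will be of one of two kinds. An \emph{ordinary} bidder is read by at most three bidders, each of scale at most $\epsilon^3$ times its own. A \emph{feeder} is read by exactly one bidder, which is standard, has scale $1$ and reads nobody else.

Fix a $(K,U,L)$-equilibrium and write $E_i^\theta=P_i-\theta V_i$, a sum of one contribution per good. Then $E_i^U\le0$, and $E_i^L<0$ implies $\alpha_i=A$.

\begin{lemma}\label{lem:background}
The private good and the output goods of a gate bidder $i$ of scale $s$ together contribute
\begin{enumerate}
\item[(a)] at least $-2U\epsilon^2s$ to $E_i^U$, provided that $\alpha_i\ge U$;
\item[(b)] a negative amount to $E_i^L$, unless $i$ is a feeder that wins part of its output good.
\end{enumerate}
\end{lemma}

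\begin{proof}
The bidder wins its private good for free. If it is ordinary, its output goods are worth at most $3\epsilon^3s\le\epsilon^2s$ to it and cost at most $3A\epsilon^3s<L\epsilon^2s$. This gives both claims. If it is a feeder, (b) is immediate. For (a), its output good is worth $c=U_1/A\le1/U$ to it, and its reader bids at least $1$. The price is therefore at least $\min\{\alpha_ic,1\}\ge Uc$, and this good contributes a nonnegative amount.
\end{proof}

\begin{lemma}\label{lem:plain}
Let $i$ be a plain gate bidder.
\begin{enumerate}
\item[(a)] If $y_i\ge U_1$, then $\alpha_i\le Ky_i$.
\item[(b)] If $y_i\le L_1$, then $\alpha_i=A$, or $i$ is a feeder that wins part of its output good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\alpha_i>Ky_i$, then only $i$ is eligible for its input good, so it buys all of it at price $y_is$. By Lemma~\ref{lem:background}(a), $E_i^U\ge\Delta s-2U\epsilon^2s>0$, which is impossible.

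(b) The input good contributes at most zero to $E_i^L$. Apply Lemma~\ref{lem:background}(b).
\end{proof}

Call an ordinary bidder \emph{on} if its multiplier is $A$, and \emph{off} if its multiplier is at most $T$. Consider a standard, plain, ordinary bidder that reads ordinary bidders. If one of them is on, its signal is $U_1$, so its multiplier is at most $KU_1$ and it is off. If all of them are off, its signal is at most $L_1$ and it is on. We thus have NOT and NOR gates. We define $\mathrm{NAND}(k,k')$ as $\mathrm{NOT}(\mathrm{NOR}(\mathrm{NOT}\,k,\mathrm{NOT}\,k'))$. It is on if one input is off, and off if both are on.

The next lemma restores the scale.

\begin{lemma}\label{lem:amplifier}
Let a standard plain feeder $f$ read only an ordinary bidder $k$, and let the reader $z$ of $f$ be plain and ordinary. If $k$ is on, then $\alpha_z=A$. If $k$ is off, then $\alpha_z\le KU_1$.
\end{lemma}

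\begin{proof}
If $k$ is on, Lemma~\ref{lem:plain}(a) gives $\alpha_f\le KU_1\le T$. Hence $y_z\le L_1$ and $\alpha_z=A$.

If $k$ is off, Lemma~\ref{lem:plain}(b) leaves two cases. If $\alpha_f=A$, then $y_z=U_1$, and so $\alpha_z\le KU_1$. Otherwise $f$ wins part of the input good of $z$, and eligibility gives $\alpha_z\le K\alpha_fU_1/A\le KU_1$.
\end{proof}

\subsection{The Reduction}

\begin{definition}
An \textbf{$\ell$-purifier} is an acyclic network of ordinary bidders, reading one ordinary bidder $k$, with two output bidders $z_0,z_1$ such that in every equilibrium
\begin{enumerate}
\item[(i)] $z_0$ is off or $z_1$ is on;
\item[(ii)] if $\alpha_k=A$, both outputs are on;
\item[(iii)] if $\alpha_k\le\ell$, both outputs are off.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
If there is a $KU_1$-purifier of constant size, then finding a $(K,U,L)$-equilibrium is PPAD-hard.
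\end{lemma}

\begin{proof}
For each node of the circuit, create a standard, plain, ordinary \emph{node bidder} of scale $1$. For each circuit gate, create a NOR bidder or a $KU_1$-purifier that reads the node bidders of the inputs. Connect each output of this network through a new feeder to the node bidder of the corresponding output node, as in Lemma~\ref{lem:amplifier}. A bidder other than a node bidder gets scale $\epsilon^{3d}$, where $d$ is the length of the longest chain of reads that leads to it from the inputs of its network. Then every bidder is ordinary or a feeder, as required.

Given an equilibrium, assign a node the value $1$ if its bidder has multiplier $A$, the value $0$ if the multiplier is at most $KU_1$, and $\bot$ otherwise. Value $1$ means on and value $0$ implies off. By Lemma~\ref{lem:amplifier}, an output of a network that is on yields the value $1$, and one that is off yields $0$. Hence all NOR and PURIFY constraints hold.
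\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} for finite $A$]
We build a $KU_1$-purifier in case (I). Let $e$ be a sensitive plain bidder reading $k$, and put
\[
z_0=\mathrm{NOT}(\mathrm{NOT}\,k),\qquad z_1=\mathrm{NOT}\,e.
\]
The output $z_0$ is off if $\alpha_k\le T$ and on if $\alpha_k=A$. If $\alpha_k\ge T$, then $U_1\le y_e\le U_1W$. So $\alpha_e\le KU_1W\le T$, and $z_1$ is on. If $\alpha_k\le KU_1$, then $y_e\le KU_1^2/T\le L_1$. So $e$ is on and $z_1$ is off. This proves (i)--(iii), and Lemma~\ref{lem:reduction} applies. Every bidder has at most two readers and therefore values at most four goods. Every good is valued by at most three bidders.
\end{proof}

\subsection{Removing the Cap}
\label{app:nocap}

Take $U_1=2U$ and $L_1=L/2$, and put
\[
D=K^3U_1,\qquad H=KDU_1W^2,\qquad S=5K^2U_1H/L .
\]
Build the market of case (I) with $H$ in place of $A$ in $T$ and in the coefficients, and with $\epsilon=\Delta/(5DH)$. For every gate bidder, add two \emph{anchor} bidders and the goods of Table~\ref{tab:ceiling}. Let the actual cap be any $A>DH$, finite or infinite.

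\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
valuation & ceiling good & common good & good of $r_1$ & good of $r_2$\\
\midrule
gate bidder $i$ & $4$ & & & \\
anchor $r_1$ & $4KH$ & $3S$ & $S$ & \\
anchor $r_2$ & & $3S$ & & $S$\\
\bottomrule
\end{tabular}
\caption{A gadget that replaces the cap of bidder $i$.}
\label{tab:ceiling}
\end{table}

\begin{lemma}\label{lem:ceiling}
In every equilibrium, the anchors have multipliers at most $KU_1$, and every gate bidder $i$ has $\alpha_i\le DH$. If $\alpha_i<H$, then $i$ wins none of its ceiling good. If $\alpha_i\ge U$, that good contributes a nonnegative amount to $E_i^U$.
\end{lemma}

\begin{proof}
If both anchors had multipliers above $U_1=2U$, the common good would give
\[
E_{r_1}^U+E_{r_2}^U\ge 3US-U(2S+4KH)>0 .
\]
So some anchor $r$ has $\alpha_r\le U_1<A$. If $r$ won none of the common good, it would pay at most $4K^2U_1H<LS\le LV_r$, violating maximal pacing. Hence $r$ is eligible for the common good, and both anchors have multipliers at most $KU_1$.

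The bid of $r_1$ on the ceiling good thus lies in $[4KH,\,4K^2U_1H]$. So $i$ is not eligible if $\alpha_i<H$, and the price is at least $4U$ if $\alpha_i\ge U$. If $\alpha_i>DH$, only $i$ is eligible, and it pays at least $4KH>8U$. This is infeasible, because all its goods together are worth at most $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} for $A=\infty$]
Let ``on'' now mean a multiplier of at least $H$. By Lemma~\ref{lem:ceiling}, Lemma~\ref{lem:background} holds with $DH$ as the bound on multipliers, and Lemma~\ref{lem:plain} holds with $\alpha_i\ge H$ in place of $\alpha_i=A$. A standard bidder with an input that is on has signal in $[U_1,DU_1]$. So the bound $KU_1$ in the NOR gate and in Lemma~\ref{lem:amplifier} becomes $KDU_1\le T$.

In the purifier, $\alpha_k\ge T$ gives $\alpha_e\le KDU_1W=T$, and $\alpha_k\le KDU_1$ gives $y_e\le KDU_1^2/T=L_1$. Thus the proof of Lemma~\ref{lem:reduction} goes through when multipliers at least $H$ are decoded as $1$ and those at most $KDU_1$ as $0$. Each gate bidder values one more good than before, so at most five.

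Finally, these markets do have equilibria without a cap. An exact equilibrium exists for any finite cap above $DH$, and by Lemma~\ref{lem:ceiling} none of its bidders is at the cap.
\end{proof}

\paragraph{Further remarks.}
The networks in this appendix have depth bounded by an absolute constant. The reduction is therefore polynomial in the bit length of $K,U,L$, and without a cap the problem stays hard even for $\eta=\delta=1-2^{-n}$. Also, the proof uses only that a winner pays at least the second highest bid and at most the highest competing bid. So Theorem~\ref{thm:all} holds for the payment convention of \cite{AGPS26} as well.

\section{Proof of Theorem~\ref{thm:threshold}(b) (Hardness above the Threshold)}
\label{app:twin}

We work in case (II) and construct a $KU_1$-purifier.

Let $U_1\le\ell\le KU_1$. A \emph{twin gate of level $\ell$} consists of two ordinary gate bidders, the \emph{leader} and the \emph{follower}. They have the same scale $s$ and the same coefficient, and they read the same bidder, so they have a common signal $y$. Each has its own input good and private good. In addition, they share a \emph{toll good}, worth $\epsilon s$ to each of them and nothing to anyone else. The value of the leader's private good is increased by an \emph{allowance} of $(\ell/U_1-1)\epsilon s$, which we account for separately from Lemma~\ref{lem:background}.

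\begin{lemma}\label{lem:twin}
In a twin gate of level $\ell$, the following hold.
\begin{enumerate}
\item[(a)] If $y\ge U_1$, at least one twin has multiplier at most $\ell$.
\item[(b)] If $y\le\ell/(KW)$, both twins are on.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that both multipliers exceed $\ell$. Both input goods then have price at least $Us$, so they contribute nonnegative amounts to $E^U$. The twins buy the whole toll good at a price above $\ell\epsilon s$. By Lemma~\ref{lem:background}(a), the sum of $E^U$ over the two twins is at least
\[
(\ell-U)\epsilon s-U\Bigl(\frac{\ell}{U_1}-1\Bigr)\epsilon s-4U\epsilon^2s
=\Bigl(\frac{\ell}{U_1}(U_1-U)-4U\epsilon\Bigr)\epsilon s\ge(\Delta-4U\epsilon)\epsilon s>0,
\]
which contradicts ROI-feasibility.

(b) Note that $y\le L_1$ and $Ky\le\ell/W<A$. A twin with multiplier above $\ell/W$ is the only eligible bidder for its input good, which then contributes at most $-\Delta s$ to its $E^L$. The toll good contributes at most $A\epsilon s<\Delta s$. By Lemma~\ref{lem:background}(b), this twin has $E^L<0$ and is on. It remains to rule out multipliers at most $\ell/W$. A twin with such a multiplier is below the cap, so it suffices to show that it has $E^L<0$. Its input good contributes at most zero.

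Suppose that the leader has multiplier $\alpha\le\ell/W$. The toll good has only two bidders, so its price is at most the leader's bid $\alpha\epsilon s$. Since $\alpha\ge1\ge L$, the toll good and the allowance together contribute at most
\[
\Bigl(\frac{\ell}{W}-L\Bigr)\epsilon s-L\Bigl(\frac{\ell}{U_1}-1\Bigr)\epsilon s=\frac{\ell}{U_1}(L_1-L)\epsilon s<0 .
\]
With Lemma~\ref{lem:background}(b), this gives $E^L<0$. Hence the leader is on.

Now suppose that the follower has multiplier at most $\ell/W$. Since $K\ell/W\le K^2L_1<A$, it is not eligible for the toll good. Lemma~\ref{lem:background}(b) again gives $E^L<0$.
\end{proof}

\begin{lemma}\label{lem:base}
There is a $U_1$-purifier.
\end{lemma}

\begin{proof}
Let $z_0=\mathrm{NOT}(\mathrm{NOT}\,k)$, and let $z_1$ be the NAND of the two twins of a sensitive twin gate of level $KU_1$ that reads $k$. As before, $z_0$ is off if $\alpha_k\le T$ and on if $\alpha_k=A$. If $\alpha_k\ge T$, then $y\ge U_1$. So some twin has multiplier at most $KU_1\le T$, and $z_1$ is on. If $\alpha_k\le U_1$, then $y\le U_1^2/T\le U_1/W$. So both twins are on by Lemma~\ref{lem:twin}(b), and $z_1$ is off.
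\end{proof}

\begin{lemma}\label{lem:step}
Let $\rho=A/(KU_1W)$ and $U_1\le\ell\le KU_1$. If there is an $\ell$-purifier, then there is a $\rho\ell$-purifier.
\end{lemma}

\begin{proof}
Let a standard twin gate of level $\ell$ read $k$. Attach an $\ell$-purifier to each twin, with outputs $(z_0',z_1')$ and $(z_0'',z_1'')$, and put
\[
z_0=\mathrm{NAND}(z_1',z_1''),\qquad z_1=\mathrm{NAND}(z_0',z_0'').
\]
If $z_0'$ or $z_0''$ is off, then $z_1$ is on. Otherwise $z_1'$ and $z_1''$ are both on, and $z_0$ is off. This proves (i).

If $\alpha_k=A$, then $y=U_1$ and some twin has multiplier at most $\ell$. Both outputs of its purifier are off, so $z_0$ and $z_1$ are on. This proves (ii).

If $\alpha_k\le\rho\ell$, then $y\le\ell/(KW)$ and both twins are on. All four intermediate outputs are on, so $z_0$ and $z_1$ are off. This proves (iii).
\end{proof}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:threshold}(b)]
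In case (II) we have $\rho\ge W/K>1$. Starting from Lemma~\ref{lem:base}, a constant number of applications of Lemma~\ref{lem:step} gives an $\ell$-purifier with $\ell\ge KU_1$, which is also a $KU_1$-purifier. Every bidder in it, and its input, has at most three readers. Under the scales of Lemma~\ref{lem:reduction}, two twins get the same scale because they read the same bidder. That lemma completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}(a) (Algorithm) and Membership in PPAD}
\label{app:alg}

If $A\le U$, set every multiplier to $A$ and give each good to a highest bidder. This is a $(1,U,L)$-equilibrium. So assume $L<U<A<\infty$. We may also assume that $n\ge2$ and, after scaling, that all values are integers at most $B$.

\subsection{A Smoothed Market}

Fix a rational constant $\epsilon\in(0,1]$ such that $\lambda=1+\epsilon$ satisfies $\lambda^{14}L\le U$. (The constants of the previous appendices are no longer in use.) Put
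\[
\tau=U/\lambda^8,\qquad \sigma=\lambda^6L,\qquad R=\tau/\sigma\ge1 .
\]
Fix a rational constant $\xi\in(0,\epsilon)$ so small that
\begin{equation}\label{eq:xi}
\lambda^2\tau+2\xi\le(1-\xi)\lambda^3\tau,\qquad \sigma/\lambda-2\xi\ge(1+\xi)\sigma/\lambda^2 .
\end{equation}
Let
\[
Z=mAB,\qquad \nu=\frac{\xi}{n^2Z},\qquad \mu=\xi\nu,\qquad q=1+\frac{\epsilon}{2n},
\]
and let $\kappa$ be the least positive integer with $q^{-\kappa}\le\mu/Z$. It is polynomial in the input size. Let $g=1+\epsilon/(2\kappa)$. Then $q^n<\lambda$, $g^\kappa<\lambda$ and $nq^{-\kappa}\le\epsilon$.

For positive vectors $\alpha$ and $\beta$, define the smoothed shares and the highest competing bids by
\[
z_{i,j}(\alpha)=\frac{(\alpha_iv_{i,j})^\kappa}{\sum_k(\alpha_kv_{k,j})^\kappa},\qquad
c_{i,j}(\beta)=\max_{k\ne i}\beta_kv_{k,j}.
\]
Writing $t^+=\max\{t,0\}$, define
\[
G_i(\alpha,\beta)=\frac{\mu+\sum_jz_{i,j}(\alpha)\bigl(c_{i,j}(\beta)-\tau v_{i,j}\bigr)^+}{\mu+\sum_j\bigl(\tau v_{i,j}-c_{i,j}(\beta)\bigr)^+}.
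\]
This compares what $i$ overpays on expensive goods with what it can save on cheap ones, when $\alpha$ determines the allocation and $\beta$ determines the prices. The following properties are immediate.
\begin{enumerate}
\item[(G1)] $G_i$ is nondecreasing in $\beta$ and in $\alpha_i$, and nonincreasing in $\alpha_k$ for $k\ne i$.
\item[(G2)] $G_i$ does not change when all of $\alpha$ is multiplied by one positive number.
\item[(G3)] Changing $\alpha_i$ by a factor of at most $g$ changes $G_i$ by a factor of at most $\lambda$.
\end{enumerate}

\begin{definition}
A vector $\alpha\in[U,A]^n$ is \textbf{balanced} if, for every $i$,
\[
\alpha_i=U\ \text{ or }\ G_i(\alpha,\alpha)\le\lambda,\qquad\text{and}\qquad \alpha_i=A\ \text{ or }\ G_i(\alpha,R\alpha)\ge1/\lambda .
\]
\end{definition}

\begin{lemma}\label{lem:find}
If $A\le UR^2$, a rational balanced vector can be found in polynomial time.
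\end{lemma}

\begin{proof}
We maintain vectors $a\le b$ in $[U,A]^n$ such that, for every $i$,
\begin{equation}\label{eq:inv}
a_i=U\ \text{ or }\ G_i(a,b)\le\lambda,\qquad\text{and}\qquad b_i=A\ \text{ or }\ G_i(b,Ra)\ge1/\lambda .
\end{equation}
Initially $a_i=U$ and $b_i=A$ for all $i$. The algorithm shrinks, folds, and shrinks again.

\textbf{Shrinking.} Apply the following moves for as long as possible.
\begin{itemize}
\item If $a_i<b_i$ and $G_i(a,b)<1$, replace $a_i$ by $\min\{ga_i,b_i\}$.
\item If $a_i<b_i$ and $G_i(b,Ra)>1$, replace $b_i$ by $\max\{b_i/g,a_i\}$.
\end{itemize}
By (G3), a move preserves the condition of \eqref{eq:inv} that belongs to the moved endpoint. By (G1), it can only help every other condition. After at most $n(1+\log_gA)$ moves the process stops, and then
\begin{equation}\label{eq:stop}
a_i<b_i\quad\Longrightarrow\quad G_i(a,b)\ge1\ \text{ and }\ G_i(b,Ra)\le1 .
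\end{equation}

\textbf{Folding.} Replace $a$ and $b$ by the coordinatewise extrema
\[
a'=\max\{a,\,b/R\},\qquad b'=\min\{b,\,Ra\}.
\]
Since $b\le R^2a$, we have $a\le a'\le b'\le b$, and clearly $b'\le Ra'$. We check \eqref{eq:inv} using (G1), (G2) and \eqref{eq:stop}.
\begin{itemize}
\item If $a_i'=a_i$, then $G_i(a',b')\le G_i(a,b)$, so the first condition is inherited. Otherwise $a_i'=b_i/R$ and $a_i<b_i$. As $a'\ge b/R$ and $b'\le Ra$,
\[
G_i(a',b')\le G_i(b/R,Ra)=G_i(b,Ra)\le1 .
\]
\item If $b_i'=b_i$, then $G_i(b',Ra')\ge G_i(b,Ra)$, so the second condition is inherited. Otherwise $b_i'=Ra_i$ and $a_i<b_i$. As $b'\le Ra$ and $Ra'\ge b$,
\[
G_i(b',Ra')\ge G_i(Ra,b)=G_i(a,b)\ge1 .
\]
\end{itemize}

\textbf{Output.} After the second shrinking, \eqref{eq:inv}, \eqref{eq:stop} and $b\le Ra$ all hold. We claim that $a$ is balanced. The first condition follows from $G_i(a,a)\le G_i(a,b)$. For the second, if $a_i<b_i$, then $G_i(a,Ra)\ge G_i(a,b)\ge1$. If $a_i=b_i<A$, then $G_i(a,Ra)\ge G_i(b,Ra)\ge1/\lambda$.

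Every endpoint is $U$ or $A$ times polynomially many factors $g^{\pm1}$ and $R^{\pm1}$. So all the arithmetic is exact and takes polynomial time.
\end{proof}

\subsection{Restoring the Auction Rule}

\begin{lemma}\label{lem:round}
From a rational balanced vector $\alpha$, a $(1,U,L)$-equilibrium can be computed in polynomial time.
\end{lemma}

\begin{proof}
Throughout, $z_{i,j}$, $c_{i,j}$ and $h_j$ are evaluated at $\alpha$. Both $\sum_jc_{i,j}$ and $\sum_jv_{i,j}$ are at most $Z$.

\textbf{Step 1: the smoothed allocation.} Let $\hat P_i=\sum_jz_{i,j}c_{i,j}$ and $\hat V_i=\sum_jz_{i,j}v_{i,j}$. Fix $i$, and for $\theta\in\{\sigma,\tau\}$ put
\[
C^\theta=\sum_jz_{i,j}(c_{i,j}-\theta v_{i,j})^+,\quad
S^\theta=\sum_j(\theta v_{i,j}-c_{i,j})^+,\quad
\hat S^\theta=\sum_jz_{i,j}(\theta v_{i,j}-c_{i,j})^+ .
\]
Then $\hat P_i-\theta\hat V_i=C^\theta-\hat S^\theta$ and $\hat S^\theta\le\theta\hat V_i$. If $c_{i,j}<\theta v_{i,j}$, then $i$ outbids everyone else by a factor greater than $q$, so $z_{i,j}\ge1/(1+nq^{-\kappa})\ge1/\lambda$. Hence $\hat S^\theta\le S^\theta\le\lambda\hat S^\theta$.

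If $\alpha_i>U$, balance gives $C^\tau\le\lambda^2\hat S^\tau+\mu$. If $\alpha_i<A$, balance gives $(\mu+RC^\sigma)/(\mu+RS^\sigma)\ge1/\lambda$, and so $C^\sigma\ge\hat S^\sigma/\lambda-\mu$. Therefore
\begin{equation}\label{eq:smooth}
\hat P_i\le\lambda^2\tau\hat V_i+\mu\ \text{ if }\alpha_i>U,\qquad
\hat P_i\ge\sigma\hat V_i/\lambda-\mu\ \text{ if }\alpha_i<A .
\end{equation}

\textbf{Step 2: removing small shares.} Choose one highest bidder for each good $j$. Its share is at least $1/n$, so it has $\hat V\ge1/n>\nu$. Transfer to it every share of $j$ whose holder $i$ has $\hat V_i<\nu$ or bids less than $h_j/q$. Every transferred share is at most $\nu$. Call the new allocation $x$, and let $\bar P_i=\sum_jx_{i,j}c_{i,j}$ and $\bar V_i=\sum_jx_{i,j}v_{i,j}$.

A bidder with $\hat V_i<\nu$ now has nothing. Any other bidder loses at most $q^{-\kappa}Z\le\mu\le\xi\hat V_i$ in payment and in value. It gains only if $\hat V_i\ge1/n$, and then it gains at most $n\nu Z\le\xi\hat V_i$. So \eqref{eq:xi} and \eqref{eq:smooth} give, for all bidders,
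\begin{equation}\label{eq:trim}
\bar P_i\le\lambda^3\tau\bar V_i\ \text{ if }\alpha_i>U,\qquad
\bar P_i\ge\lambda^{-2}\sigma\bar V_i\ \text{ if }\alpha_i<A .
\end{equation}
Moreover, $x_{i,j}>0$ implies $\alpha_iv_{i,j}\ge h_j/q$.

\textbf{Step 3: loads and targets.} Call good $j$ \emph{contested} if its second highest bid is at least $h_j/\lambda^2$, and \emph{clear} otherwise. In $x$, each clear good goes entirely to its highest bidder. Let $P_i^0$ and $V_i^0$ be the totals of $c_{i,j}$ and $v_{i,j}$ over the clear goods of $i$. The \emph{load} of $i$ in $x$ is $w_i=\sum_{j\text{ contested}}x_{i,j}h_j$. Define
\[
\tilde P_i(w)=P_i^0+w,\qquad \tilde V_i(w)=V_i^0+w/\alpha_i .
\]
Then $\tilde P_i(w_i)/\lambda^2\le\bar P_i\le\tilde P_i(w_i)$ and $\tilde V_i(w_i)/\lambda\le\bar V_i\le\tilde V_i(w_i)$. Consider the two inequalities
\begin{align}
\tilde P_i(w)&\le\lambda^5\tau\,\tilde V_i(w),\label{eq:up}\\
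\tilde P_i(w)&\ge\lambda^{-3}\sigma\,\tilde V_i(w).\label{eq:low}
\end{align}
By \eqref{eq:trim}, the load $w_i$ satisfies \eqref{eq:up} unless $\alpha_i=U$, and satisfies \eqref{eq:low} unless $\alpha_i=A$. Since $\lambda^{-3}\sigma\le\lambda^5\tau<\alpha_i$, in both inequalities the left side minus the right side is a strictly increasing affine function of $w$.

Define the \emph{target} $t_i$ to be $w_i$ if $w_i$ satisfies both inequalities. Otherwise exactly one fails, and $t_i$ is the real number, possibly negative, at which that one is tight. Then:
\begin{enumerate}
\item[(T1)] every $w\ge0$ satisfies \eqref{eq:up} if $w\le t_i$, and satisfies \eqref{eq:low} if $w\ge t_i$;
\item[(T2)] $t_i<w_i$ only if $\alpha_i=U$, and $t_i>w_i$ only if $\alpha_i=A$.
\end{enumerate}

\textbf{Step 4: a flow problem.} Let $\alpha_i^-=\max\{U,\alpha_i/\lambda\}$ and $\alpha_i^+=\min\{A,\lambda\alpha_i\}$. Introduce a variable $y_{i,j}\ge0$ for each contested $j$ and each $i$ with $v_{i,j}>0$, subject to $\sum_iy_{i,j}=h_j$. Write $w_i'=\sum_jy_{i,j}$, and maximize
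\[
\sum_{i,j}y_{i,j}\log v_{i,j}+\sum_i\ \min_{\alpha_i'\in[\alpha_i^-,\alpha_i^+]}(w_i'-t_i)\log\alpha_i' .
\]
By linear programming duality, for an optimal $y$ there are $\alpha_i'\in[\alpha_i^-,\alpha_i^+]$ such that
\begin{equation}\label{eq:dual}
y_{i,j}>0\Rightarrow\alpha_i'v_{i,j}=\max_k\alpha_k'v_{k,j},\qquad
w_i'>t_i\Rightarrow\alpha_i'=\alpha_i^-,\qquad
w_i'<t_i\Rightarrow\alpha_i'=\alpha_i^+ .
\end{equation}

Both $y$ and $\alpha'$ can be computed exactly. The program is a minimum-cost flow problem with rational capacities, whose costs are logarithms of rationals. The cost of a simple cycle is the logarithm of a rational of polynomial length, so it is zero or at least $2^{-\mathrm{poly}}$ in absolute value. Take a flow that is optimal for approximations of the costs to polynomially many bits. Its residual graph has no cycle of negative true cost, so it is optimal for the true costs. Given $y$, the conditions on $\alpha'$ are bounds on its coordinates and on their ratios. The Bellman--Ford algorithm, run with products in place of sums, finds a rational solution.

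Define $x'$ by $x_{i,j}'=y_{i,j}/h_j$ on contested goods and $x'=x$ on clear goods. Every multiplier has changed by a factor of at most $\lambda$, so each clear good keeps its highest bidder. Thus $x'$ allocates every good fully, and only to highest bidders under $\alpha'$.

\textbf{Step 5: targets are missed only at $U$ and $A$.} We claim that
\begin{equation}\label{eq:claim}
w_i'>t_i\Rightarrow\alpha_i'=U,\qquad w_i'<t_i\Rightarrow\alpha_i'=A .
\end{equation}
Let $d_k=\alpha_k'/\alpha_k$. If $j$ is contested, $x_{k,j}>0$ and $x'_{k',j}>0$, then
\begin{equation}\label{eq:shift}
d_kh_j/q\le\alpha_k'v_{k,j}\le\alpha_{k'}'v_{k',j}\le d_{k'}h_j,\qquad\text{so}\qquad d_k\le q\,d_{k'} .
\end{equation}

Suppose that $w_i'>t_i$ and $\alpha_i'>U$. Then $d_i=1/\lambda$. Among the $n$ disjoint intervals $(r,qr]$ with $r=q^e/\lambda$ and $e=0,\dots,n-1$, one contains no $d_k$. Fix this $r<1$ and let $Q=\{k:d_k\le r\}$, which contains $i$. By \eqref{eq:shift}, if $Q$ holds part of a contested good in $x'$, it holds all of that good in $x$. Hence $\sum_{k\in Q}w_k'\le\sum_{k\in Q}w_k$. But every $k\in Q$ has $\alpha_k'<\alpha_k$, so \eqref{eq:dual} and (T2) give $w_k'\ge t_k\ge w_k$. The first inequality is strict for $k=i$, a contradiction.

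Suppose that $w_i'<t_i$ and $\alpha_i'<A$. Then $d_i=\lambda$. In the same way, choose $r\in(1,\lambda]$ such that $[r/q,r)$ contains no $d_k$, and let $Q=\{k:d_k\ge r\}$. By \eqref{eq:shift}, if $Q$ holds part of a contested good in $x$, it holds all of that good in $x'$. Hence $\sum_{k\in Q}w_k'\ge\sum_{k\in Q}w_k$. But every $k\in Q$ has $\alpha_k'>\alpha_k$, so $w_k'\le t_k\le w_k$. The first inequality is strict for $k=i$, again a contradiction. This proves \eqref{eq:claim}.

\textbf{Step 6: the ROI conditions.} Let $P_i$ and $V_i$ be the true payment and value in $(\alpha',x')$. The price of a clear good is within a factor $\lambda$ of $c_{i,j}$, where $i$ is its winner. The price of a contested good lies in $[h_j/\lambda^3,\lambda h_j]$, and each of its winners has $\alpha_iv_{i,j}\in[h_j/\lambda^2,h_j]$. Therefore
\[
\tilde P_i(w_i')/\lambda^3\le P_i\le\lambda\tilde P_i(w_i'),\qquad
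\tilde V_i(w_i')/\lambda^2\le V_i\le\tilde V_i(w_i').
\]
If $\alpha_i'=U$, then $P_i\le UV_i$, because a highest bidder never pays more than its bid. If $\alpha_i'>U$, then $w_i'\le t_i$ by \eqref{eq:claim}, and (T1) gives $P_i\le\lambda^8\tau V_i=UV_i$. If $\alpha_i'<A$, then $w_i'\ge t_i$, and (T1) gives $P_i\ge\lambda^{-6}\sigma V_i=LV_i$. So $(\alpha',x')$ is a $(1,U,L)$-equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Since $A<U^3/L^2$, we can choose $\epsilon$ with $\lambda^{28}A\le U^3/L^2$. This says that $A\le UR^2$, and as $A>U$ it implies $\lambda^{14}L\le U$. Apply Lemmas~\ref{lem:find} and~\ref{lem:round}.
\end{proof}

\begin{proof}[Proof of the membership in Theorem~\ref{thm:threshold}(b)]
Define $F:[U,A]^n\to[U,A]^n$ by letting $F_i(\alpha)$ be the point of $[U,A]$ nearest to $\alpha_i+1-G_i(\alpha,\alpha)$. The functions $\alpha\mapsto G_i(\alpha,\alpha)$ can be evaluated in polynomial time. They are $\Lambda$-Lipschitz in the maximum norm for some $\Lambda=2^{\mathrm{poly}}$, because the shares and bids are Lipschitz and the denominator is at least $\mu$. For such a map, finding a rational $\alpha$ with $\|F(\alpha)-\alpha\|_\infty\le t$, where $t$ is given in binary, is in PPAD \cite[Proposition~2.2]{EY10}.

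Take $t=\epsilon/(2+2\Lambda)$ and put $\beta=F(\alpha)$. If $\beta_i>U$, then $G_i(\alpha,\alpha)\le1+t$, and so $G_i(\beta,\beta)\le\lambda$. If $\beta_i<A$, then $G_i(\alpha,\alpha)\ge1-t$, and so $G_i(\beta,R\beta)\ge G_i(\beta,\beta)\ge1-\epsilon/2\ge1/\lambda$. Thus $\beta$ is balanced, and Lemma~\ref{lem:round} turns it into a $(1,U,L)$-equilibrium.
\end{proof}

\end{document}
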